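\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sHom}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Ho}{H}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\reg}{\mathcal O}
\newcommand{\sym}{\mathfrak S}
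\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fX}{\mathfrak X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\nn}{{\langle n\rangle}}

\begin{document}

\title{Extension groups of tautological objects on Quot schemes of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a vector bundle of rank $r$ on a smooth quasi-projective complex surface. We prove that Krug's formula for the extension groups of twisted tautological objects on Hilbert schemes holds on the Quot scheme of length $n$ quotients of $V$, for all $r$ and $n$, once the surface is replaced by $\PP(V)$. We also allow exterior powers in both arguments and up to $r$ tensor factors in the first one, and we show that this range is optimal. Finally, we determine the Yoneda products.
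\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth quasi-projective surface over $\C$ and $V$ a vector bundle of rank $r\ge1$ on $X$. The zero-dimensional quotients of $V$ of length $n$ are parametrised by the \textit{Quot scheme} $Q=\Quot(V,n)$. This is the Hilbert scheme $X^{[n]}$ if $V=\reg_X$, and the projective bundle $P=\PP(V)$ if $n=1$. It is singular whenever $r,n\ge2$. The Fourier--Mukai transform along the universal quotient sends $F\in\D^b(X)$ to a perfect complex $F^{[n]}$ on $Q$, its \textit{tautological object}. For $L\in\Pic X$, let $L^{(n)}$ be the descent of $L^{\boxtimes n}$ to $S^nX$. Its pull-back along the Quot--Chow morphism $\mu\colon Q\to S^nX$ is the \textit{determinant line bundle} $\cD_L$.

On $X^{[n]}$, the cohomology of tautological sheaves was computed by Danila \cite{Dan} and Scala \cite{Sca}. Krug \cite{Kru1} then proved
\begin{equation}\label{krug}
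\begin{aligned}
\Ext^*(E^{[n]}\otimes\cD_L,F^{[n]}\otimes\cD_M)\cong{}&\Ext^*(E\otimes L,F\otimes M)\otimes S^{n-1}\Ext^*(L,M)\ \oplus\\
&\Ext^*(E\otimes L,M)\otimes\Ext^*(L,F\otimes M)\otimes S^{n-2}\Ext^*(L,M),
\end{aligned}
\end{equation}
and in \cite{Kru2} he treated exterior powers of tautological bundles of line bundles. In higher rank, extension groups have been computed over curves. There, Krug \cite{Kru3} handled two tautological bundles. Marian and Negu\c t \cite{MN} allowed up to $r-1$ exterior powers in the first argument and one in the second, proving conjectures from \cite{OS,Kru3}. Over surfaces, Stark \cite[Conjecture 5.1]{Sta} proposed a formula for $\Ho^*(Q,F^{[n]})$ and proved it for $n=2$. We know of no earlier computation of the extension groups over surfaces for $r\ge2$ and general $n$.

In this paper we extend \eqref{krug} to all ranks. Let $1\le k\le r$ and $E_1,\dots,E_k,F\in\D^b(X)$, and put $E=E_1\otimes\dots\otimes E_k$. Theorem \ref{main} gives isomorphisms of graded vector spaces
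\begin{equation}\label{objects}
\begin{aligned}
&\Ext^*_Q(E_1^{[n]}\otimes\dots\otimes E_k^{[n]}\otimes\cD_L,\,F^{[n]}\otimes\cD_M)\\
&\quad\cong\Ext_P^*(E(k)\otimes L,F(1)\otimes M)\otimes S^{n-1}\Ext^*(L,M)\ \oplus\\
&\qquad\ \Ext_P^*(E(k)\otimes L,M)\otimes\Ext_P^*(L,F(1)\otimes M)\otimes S^{n-2}\Ext^*(L,M).
\end{aligned}
\end{equation}
The first summand vanishes unless $k=1$, and the second unless $k=r$. For $V=\reg_X$ both occur and we recover \eqref{krug}. For a vector bundle $E$ of rank at most $r$, a line bundle $F$, and all $k,\ell\ge0$, we also obtain
\begin{equation}\label{wedges}
\begin{aligned}
&\Ext^*_Q(\wedge^kE^{[n]}\otimes\cD_L,\,\wedge^\ell F^{[n]}\otimes\cD_M)\\
&\quad\cong\bigoplus_{j\ge0}\Bigl(S^{k-jr}\Ext^*(E\otimes L,F\otimes M)\otimes\wedge^{\ell-k+jr}\Ext^*(L,V\otimes F\otimes M)\\
&\qquad\qquad\otimes\wedge^j\Ext^*(\wedge^rE\otimes\det V\otimes L,M)\otimes S^{n-\ell-j}\Ext^*(L,M)\Bigr)[-j(r-1)].
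\end{aligned}
\end{equation}
For $r=1$ this is the result of \cite{Kru2}. For $\rk E<r$ only $j=0$ contributes, and we get the surface analogue of the theorem of Marian and Negu\c t.

Both formulas follow from one comparison. Give $\wedge^kE^{[n]}$ the \textit{width} $\min(k,\rk E)$, and let widths add in tensor products. Suppose that the first argument has width at most $r$ and the second has width at most $1$. We show that the extension groups on $Q$ are then the $\sym_n$-invariant extension groups on $P^n$ obtained by replacing each $F^{[n]}$ by $\bigoplus_i\pr_i^*F(1)$. Neither bound can be raised, for any projective $X$, any $V$ and any $n\ge2$ (Proposition \ref{sharp}). For a second argument of arbitrary width we prove a vanishing theorem (Corollary \ref{vanishing}), but no closed formula.

The proof of \eqref{krug} rests on the Bridgeland--King--Reid--Haiman equivalence, which is not available for $r\ge2$. We use instead Ginzburg's resolution of the isospectral commuting variety \cite{Gin}. The main step shows that all higher direct images under $\mu$ of the bundles in question are torsion-free. To do so, we impose the surjectivity of the quotient map one step at a time along a flag, and control each step by the weights of a one-parameter subgroup. Weight arguments of this kind are due to Teleman \cite{Tel} and Halpern-Leistner \cite{HL}, and flags of quotients are also the main tool in \cite{MN}. We then construct a comparison morphism from two functors $\Phi$ and $\Psi$ modelled on those of \cite{Kru2}. As in the degree zero computation of \cite{Kru1}, we conclude using the fact that the diagonals of $X^n$ have codimension two.

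\section{Notations and conventions}\label{notation}

\begin{itemize}
\item The surface $X$ is connected, and $n\ge2$ except in the induction of Section \ref{image}. Tensor products of complexes are derived. Symmetric and exterior powers of graded vector spaces follow the Koszul sign rule and are zero for negative exponents.

\item We write $\rho\colon P\to X$ for the bundle of rank one quotients of $V$, and $\nu=\rho^n\colon P^n\to X^n$. Pull-backs along $\rho$ and $\nu$ are often omitted. Recall that
\begin{equation}\label{proj}
R\rho_*\reg(d)\simeq\begin{cases}S^dV& d\ge0,\\ 0&-r<d<0,\\ \det V^\vee[1-r]&d=-r.\end{cases}
\end{equation}
We set $C_F=\bigoplus_{i=1}^n\pr_i^*F(1)$ on $P^n$, with the permutation linearisation.

\item The quotient map is $\pi\colon X^n\to S^nX$, and $[\,\cdot\,]^{\sym_n}$ denotes the exact functor $(\pi_*\,\cdot\,)^{\sym_n}$.

\item A \textit{word} $\A=(E_t,k_t)_t$ is a finite, possibly empty, list of vector bundles $E_t\ne0$ on $X$ and integers $k_t\ge0$. We put
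\[\A^{[n]}=\bigotimes_t\wedge^{k_t}E_t^{[n]},\qquad \A^\nn=\bigotimes_t\wedge^{k_t}C_{E_t},\qquad w(\A)=\sum_t\min(k_t,\rk E_t).\]

\item For a scheme over $S^nX$, a superscript $\circ$ denotes the part over the cycles of $n$ distinct points. Taking direct sums of quotients identifies $(P^n)^\circ$ with $Q^\circ\times_{S^nX}X^n$. On this \'etale $\sym_n$-cover of $Q^\circ$, the pull-back of $\A^{[n]}$ is $\A^\nn$. We call this, and the isomorphisms which it induces, the \textit{generic identification}.

\item In $G=\GL_n$, let $B$ be the lower triangular and $T$ the diagonal subgroup. Their Lie algebras are $\fg,\fb,\ft$, and $\fn=[\fb,\fb]$. We set $R_n=\C[\ft^2]=\C[x_{11},y_{11},\dots,x_{nn},y_{nn}]$. Weights of $G$ are vectors in $\mathbb Z^n$, those of $\C^n$ being the unit vectors. Koszul complexes are placed in degrees $\le0$.
\end{itemize}

\section{The commuting scheme and the isospectral Quot scheme}

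\subsection{Ginzburg's resolution}
Let $\fC\subset\fg^2$ be the scheme defined by $[x,y]=0$. The \textit{isospectral commuting variety} is the reduced subscheme of $\fC\times\ft^2$ of commuting pairs with an ordering of their joint spectrum. Let $\fX$ be its normalisation. The smooth variety $\cY=G\times^B\fb^2$ has the proper morphism
\[\cY\to\fg^2\times\ft^2,\qquad(g,x,y)\mapsto(gxg^{-1},gyg^{-1},\diag x,\diag y).\]
The commutator is a section of the vector bundle on $\cY$ with fibre $\fn$. Let $\cK_\fn$ be its Koszul complex. We give the matrix entries degree $1$ and the Koszul generators degree $2$.

\begin{theorem}[\cite{Gin}]\label{ginzburg}\leavevmode
\begin{enumerate}
\item The variety $\fX$ is irreducible and Cohen--Macaulay of dimension $n^2+n$, and $\C[\fX]^G=R_n$.
\item The complex $R\Gamma(\cY,\cK_\fn)$ has cohomology only in degree zero. This cohomology is $\C[\fX]$, as a $G$-equivariant graded $\C[\fg^2\times\ft^2]$-algebra.
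\end{enumerate}
\end{theorem}

For (1) see Theorems 1.3.4 and 1.6.1 of \cite{Gin}. Part (2) is the DG resolution of $\fX$ announced in \S1.4 of that paper and obtained along with its Theorem 1.3.3.

\subsection{Normality}
A matrix is \textit{regular} if it has a cyclic vector.

\begin{lemma}\label{codim}
The open subscheme of $\fC$ where $x$ or $y$ is regular is smooth. Its complement has codimension at least two.
\end{lemma}
\begin{proof}
Over the regular matrices $\ad x$ has constant rank, so $\fC$ is a vector bundle there. The pairs for which $x$ has $d$ distinct eigenvalues and prescribed sizes of Jordan blocks form an irreducible set of dimension $n^2+d$. If $d\ge n-1$ and $x$ is not regular, then $x$ is diagonalisable with one double eigenvalue. This stratum contains pairs with $y$ regular.
\end{proof}

The next statement is not new. Sempliner and Yang \cite{SY} proved normality and the Cohen--Macaulay property for commuting pairs in reductive groups, and for $\GL_n$ the group and Lie algebra versions are locally isomorphic. To keep the paper self-contained, we derive it from Theorem \ref{ginzburg}.

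\begin{prop}\label{normal}
The scheme $\fC$ is integral, Cohen--Macaulay and normal.
\end{prop}
\begin{proof}
By Lemma \ref{codim} and Serre's criterion, it suffices to show that $\C[\fC]\to\C[\fX]$ is a split injection of $\C[\fg^2]$-modules.

Let $K$ be the Koszul complex of the commutator $\fg^2\to\fg$. Let $\cK_\fb$ be the Koszul complex on $\cY$ of the commutator regarded as a section of the bundle with fibre $\fb$, and put $K'=R\Gamma(\cY,\cK_\fb)$. The complex $\cK_\fb$ has a filtration with quotients $\wedge^i\ft^*\otimes\cK_\fn[i]$, so $\Ho^0(K')=\C[\fX]$. Restriction $\fg^*\to\fb^*$ defines $u\colon K\to K'$, and $\Ho^0(u)$ is the map which we have to split.

Put $\mathbb D=R\!\operatorname{Hom}_{\C[\fg^2]}(\,\cdot\,,\omega_{\fg^2})[\dim\fg]$. We have $\dim\cY=\dim\fg+\dim\fb$, and $\omega_\cY$ is associated to the character $\det(\fg/\fb)^{-1}\otimes(\det\fb)^{-2}=(\det\fb)^{-1}$. Hence Grothendieck duality and the self-duality of Koszul complexes give $G$-equivariant isomorphisms $\mathbb DK\simeq K$ and $\mathbb DK'\simeq K'$. They preserve degrees, since the volume form and the top Koszul generator have the same degree: $2\dim\fg$ for $K$, and $2\dim\fb$ for $K'$. We get a $G$-equivariant $\C[\fg^2]$-linear map of degree zero
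\[\theta=\Ho^0(\mathbb Du)\colon\C[\fX]\to\C[\fC].\]
It remains to prove that the constant $\theta(1)$ is not zero.

Consider the open set of $\fg^2$ where $x$ has distinct eigenvalues, and the finite \'etale cover $e$ of it given by the $x$-invariant complete flags. On this cover $\ad x$ is invertible on $\fg/\fb$. Thus the image of $[x,y]$ in $\fg/\fb$ is a regular section which cuts out $\cY$, and $e^*K\to\cK_\fb$ is a quasi-isomorphism. So over this open set $u$ is the split injection $K\to e_*e^*K$, and $\theta$ is surjective.

It follows that the composite of $\theta$ with $\C[\fC]\to\C[\fX]^{\sym_n}$ is not zero. It extends to a $\C(\fX)^{\sym_n}$-linear form on $\C(\fX)$, so it equals $s\mapsto\sum_{\sigma\in\sym_n}\sigma(hs)$ for a unique $h\in\C(\fX)^\times$. By uniqueness, $h$ is homogeneous of degree zero and $G$-invariant. As $\fX$ is birational to $G/T\times\ft^2$, we have $h\in\C(\ft^2)$. For $s\in R_n$ the sum lies in $\C[\fX]^{G\times\sym_n}=R_n^{\sym_n}$. Therefore $h$ belongs to the inverse different of $R_n$ over $R_n^{\sym_n}$. This extension is \'etale in codimension one, so $h\in R_n$. Having degree zero, $h$ is constant, and $\theta(1)=n!\,h\ne0$.
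\end{proof}

\subsection{The local model}\label{local}
For $X=\Aff^2$ and $V=\reg^{\oplus r}$, choosing a basis of the quotient gives
\[Q=(\fC\times\Mat_{n\times r})^{\mathrm{st}}/G.\]
Here $(x,y,v)$ is \textit{stable} if the columns of $v$ generate $\C^n$ under $x$ and $y$, and the quotient map is a principal bundle; see \cite[Section 3]{Sta}. If the $E_t$ are trivial, $\A^{[n]}$ is associated to the representation $\bigotimes_t\wedge^{k_t}(\C^n\otimes\C^{\rk E_t})$. All entries of its weights lie between $0$ and $w(\A)$.

In general, the support of a given cycle has an affine neighbourhood $U\subset X$ on which $V$ and any finitely many other bundles are trivial. After shrinking $U$, there is an \'etale map $U\to\Aff^2$ which is injective on this support. The cycles on whose support it is injective form an open subset of $S^nU$, \'etale over $S^n\Aff^2$. Since the map induces isomorphisms of completed local rings, $Q$, $X^n$, $P^n$ and the tautological bundles over this subset are the pull-backs of those for $(\Aff^2,\reg^{\oplus r})$. Statements which are \'etale local on $S^nX$ can therefore be checked in this \textit{local model}. In particular, $Q$ is normal and $Q^\circ$ is dense by Proposition \ref{normal}, so $Q$ is integral.

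\subsection{The functors $\Phi$ and $\Psi$}
The \textit{isospectral Quot scheme} $\widetilde Q$ is the normalisation of $(Q\times_{S^nX}X^n)_{\mathrm{red}}$. It has a finite projection $q\colon\widetilde Q\to Q$ and a proper projection $p\colon\widetilde Q\to X^n$. We have $\widetilde Q^\circ=(P^n)^\circ$, and $\widetilde Q/\sym_n=Q$ by normality. In the local model, $\widetilde Q=(\fX\times\Mat_{n\times r})^{\mathrm{st}}/G$.

For a vector bundle $\cG$ on $Q$ and an equivariant vector bundle $\cN$ on $X^n$ we put
\[\Phi(\cG)=Rp_*q^*\cG\in\D^b_{\sym_n}(X^n),\qquad\Psi(\cN)=(q_*p^*\cN)^{\sym_n}.\]
As $\mu q=\pi p$ and $\Psi(\reg)=\reg_Q$, the projection formula gives
\begin{equation}\label{PF}
R\mu_*(\cG\otimes\Psi(\cN))\simeq[\Phi(\cG)\otimes\cN]^{\sym_n},\qquad R\mu_*\cG\simeq[\Phi(\cG)]^{\sym_n}.
\end{equation}

\section{Image of tautological bundles under $\Phi$}\label{image}

\subsection{Imposing stability step by step}
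Let $Y_n=\fb^2\times\Mat_{n\times r}$, with $B$ acting by $g(x,y,v)=(gxg^{-1},gyg^{-1},gv)$. Let $\cK_n$ be the Koszul complex of $[x,y]\colon Y_n\to\fn$. Let $Y_n^m$ be the $B$-invariant open set on which the matrix formed by the first $m$ rows of $v$ generates $\C^m$ under the upper left $m\times m$ blocks of $x$ and $y$. Thus $Y_n=Y_n^0\supset Y_n^1\supset\dots\supset Y_n^n$. For a finite-dimensional representation $W$ of $G$, define a complex of $R_n$-modules by
\[\Gamma_n^m(W)=R\Gamma([Y_n^m/B],\cK_n\otimes W).\]
Since $[Y_n/B]=[(\cY\times\Mat_{n\times r})/G]$ and $Y_n^n$ is the stable locus, Theorem \ref{ginzburg} yields
\begin{equation}\label{ends}
\Gamma_n^0(W)\simeq(\C[\fX]\otimes\C[\Mat_{n\times r}]\otimes W)^G,\qquad\Gamma_n^n(W)\simeq\Phi(W).
\end{equation}
In the second formula, $W$ also denotes the associated bundle on the local model of $Q$.

We call $W$ \textit{$r$-bounded} if all entries of all its weights are at least $-r$.

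\begin{lemma}\label{triangle}
Let $W$ be $r$-bounded and $1\le m\le n$. Let $W'\subset W$ be the sum of the weight spaces with $m$-th entry $-r$, an $r$-bounded representation of the group $\GL_{n-1}$ acting on the other coordinates. There is an exact triangle of complexes of $R_n$-modules
\[\Gamma_n^{m-1}(W)\to\Gamma_n^m(W)\to\Gamma_{n-1}^{m-1}(W')\otimes\C[x_{mm},y_{mm}]\,[1-r]\to,\]
whose first arrow is restriction.
\end{lemma}
\begin{proof}
We compute the local cohomology along $\Sigma=Y_n^{m-1}\setminus Y_n^m$.

\textit{Step 1: the stratum.} Let $x',y'$ be the upper left blocks of size $m-1$, and let $v'$ consist of the first $m-1$ rows of $v$. Let $\xi,\eta\in(\C^{m-1})^*$ be the parts of the $m$-th rows of $x,y$ to the left of the diagonal, and let $\zeta$ be the $m$-th row of $v$. Then $Y_n^{m-1}$ is a trivial vector bundle, with fibre coordinates $(\xi,\eta,\zeta)$, over its subvariety $\Sigma'=\{\xi=\eta=0,\ \zeta=0\}$.

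A point of $Y_n^{m-1}$ lies in $\Sigma$ exactly if the submodule of $\C^m$ generated by $v$ is the graph of a linear form $\varphi$ on $\C^{m-1}$. This means that
\[(\xi,\eta,\zeta)=\delta(\varphi):=\bigl(\varphi\circ(x'-x_{mm}),\ \varphi\circ(y'-y_{mm}),\ \varphi\circ v'\bigr).\]
The linear map $\delta$ is injective at every point of $\Sigma'$. Indeed, if $\delta(\varphi)=0$, then $\ker\varphi$ is a submodule containing the columns of $v'$, hence all of $\C^{m-1}$. So $\Sigma$ is a vector subbundle of codimension $c=r+m-1$, and its normal bundle $N$ restricts to $\coker\delta$ on $\Sigma'$.

The group $B$ acts transitively on the graphs. The stabiliser $B'$ of the graph of $0$ consists of the matrices with no off-diagonal entries in row $m$. Hence $[\Sigma/B]=[\Sigma'/B']$.

\textit{Step 2: cohomology on the stratum.} Let $\lambda\cong\C^\times$ be the subgroup of $T$ which scales the $m$-th basis vector. Then $B'=(B_{n-1}\times\lambda)\ltimes U$, where $B_{n-1}$ is the lower triangular group on the other coordinates and $U$ is the unipotent group with off-diagonal entries only in column $m$. Let $\mathfrak u$ be the Lie algebra of $U$. The fixed locus of $\lambda$ in $\Sigma'$ is
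\[Z=Y_{n-1}^{m-1}\times\Aff^2,\]
where $\Aff^2$ has coordinates $x_{mm},y_{mm}$. Forgetting the entries of $x$ and $y$ below the diagonal in column $m$ is a $U$-invariant vector bundle projection $f\colon\Sigma'\to Z$. Both the linear functions on its fibres and $\mathfrak u^*$ have $\lambda$-weight $+1$.

Let $\cG$ be a bounded complex of $B'$-equivariant vector bundles on $\Sigma'$ such that all $\lambda$-weights of $\cG|_Z$ are non-negative. Its derived direct image on $[Z/B_{n-1}]$ is the $\lambda$-invariant part of the Chevalley--Eilenberg complex $\wedge^\bullet\mathfrak u^*\otimes f_*\cG$. By the weights just listed, this part is $(\cG|_Z)^\lambda$. Therefore
\begin{equation}\label{fixed}
R\Gamma([\Sigma'/B'],\cG)\simeq R\Gamma([Z/B_{n-1}],(\cG|_Z)^\lambda).
\end{equation}

\textit{Step 3: weights.} The local cohomology of $\reg$ along $\Sigma$ is a sheaf in degree $c$. It has an exhaustive increasing filtration with quotients $S^aN\otimes\det N$, $a\ge0$. Since cohomology on our quotient stacks commutes with filtered colimits of quasi-coherent sheaves, we are led to the complexes
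\[\cG_a=\cK_n\otimes W\otimes S^aN\otimes\det N.\]
Let $\mathfrak r\subset\fn$ be row $m$. It has dimension $m-1$ and $\lambda$-weight $1$. As a representation of $B_{n-1}\times\lambda$, the space $\fn^*$ is the sum of $\mathfrak r^*$ in weight $-1$, of $\fn_{n-1}^*$ in weight $0$, and of $\mathfrak u^*$ in weight $1$. The bundle $N|_Z$ has weight $1$. Hence all weights of $\cG_a|_Z$ are at least
\[-(m-1)-r+a+c=a.\]
By \eqref{fixed}, only $a=0$ contributes.

On $Z$ the commutator takes values in $\fn_{n-1}$. So the part of $\cK_n|_Z$ of weight $-(m-1)$ is $\cK_{n-1}\otimes\det\mathfrak r^*[m-1]$. The map $\delta$ has source $\mathfrak r$ and target $\mathfrak r\oplus\mathfrak r\oplus(\C^r)^*$, so $\det N|_Z\cong\reg\otimes\det\mathfrak r$ as a $B_{n-1}$-equivariant bundle. Thus
\[(\cG_0|_Z)^\lambda\cong\cK_{n-1}\otimes W'[m-1].\]
After the shift by $-c$, the local cohomology of $\cK_n\otimes W$ along $[\Sigma/B]$ is $\Gamma_{n-1}^{m-1}(W')\otimes\C[x_{mm},y_{mm}][-r]$. All these identifications are $R_n$-linear, because the diagonal entries are invariant functions. The local cohomology triangle now gives the assertion.
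\end{proof}

\subsection{Torsion-freeness}

\begin{prop}\label{tfree}
Let $W$ be $r$-bounded. Then $\Ho^*(\Gamma_n^m(W))$ is a torsion-free $R_n$-module for $0\le m\le n$. It is a free module of finite rank if, in addition, all entries of all weights of $W$ are $\le0$.
\end{prop}
\begin{proof}
We use induction on $m$, for all $n$ at once. For $m=0$, torsion-freeness follows from \eqref{ends}, since $\C[\fX]$ is a domain containing $R_n$. Suppose that all entries are $\le0$. The centre of $G$ acts trivially on $\C[\fX]$, and with negative weights on the homogeneous polynomials of positive degree on $\Mat_{n\times r}$. Its weights on $W$ are $\le0$. The part of $W$ fixed by the centre has only the weight zero, so it is $W^G$. Hence $\Gamma_n^0(W)\simeq R_n\otimes W^G$.

Let $m\ge1$. We claim that $\Ho^*(\Gamma_n^{m-1}(W))\to\Ho^*(\Gamma_n^m(W))$ becomes injective after inverting $\Delta=\prod_{i<j}(x_{ii}-x_{jj})$. Where $\Delta\ne0$, the operator $\ad x$ is invertible on $\fn$. Thus $\cK_n$ resolves the smooth subvariety $B\times^T((\ft^2)_\Delta\times\Mat_{n\times r})$. For diagonal $x,y$ with $\Delta\ne0$, the condition defining $Y_n^m$ says that the first $m$ rows of $v$ are non-zero. So the localisation of $\Ho^*(\Gamma_n^m(W))$ is the sum, over the weights $(d_1,\dots,d_n)$ of $W$ with multiplicities, of
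\[(R_n)_\Delta\otimes\bigotimes_{i\le m}\Ho^*(\PP^{r-1},\reg(d_i))\otimes\bigotimes_{i>m}S^{d_i}\C^r.\]
The claim follows because $S^d\C^r\to\Ho^*(\PP^{r-1},\reg(d))$ is injective for every $d$.

By induction $\Ho^*(\Gamma_n^{m-1}(W))$ is torsion-free, so the map is already injective before localisation. The long exact sequence of Lemma \ref{triangle} therefore breaks into short exact sequences. The induction hypothesis applies to their outer terms, and both assertions follow.
\end{proof}

\begin{cor}\label{vanishing}
Let $\A$ and $\B$ be words with $w(\A)\le r$.
\begin{enumerate}
\item All sheaves $R^i\mu_*\sHom(\A^{[n]},\B^{[n]})$ are torsion-free.
\item All cohomology sheaves of $\Phi((\A^{[n]})^\vee)$ are locally free.
\item If $w(\A)<r$, the sheaves in (1) vanish for $i>0$. If moreover the sum of the exponents of $\A$ exceeds that of $\B$, they vanish for all $i$.
\end{enumerate}
\end{cor}
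\begin{proof}
In the local model, $\sHom(\A^{[n]},\B^{[n]})$ comes from an $r$-bounded representation. So (1) and (2) follow from Proposition \ref{tfree}, \eqref{ends} and \eqref{PF}. By (1), it suffices to prove (3) over $(S^nX)^\circ$. The bundle $\sHom(\A^\nn,\B^\nn)$ is a sum of bundles pulled back from $X^n$ and twisted by line bundles $\reg(d_1,\dots,d_n)$ with all $d_i>-r$. Under the additional hypothesis, each summand has some $d_i<0$. Now apply \eqref{proj}.
\end{proof}

\section{Extension groups of twisted tautological objects}

\subsection{Extending morphisms over the diagonals}
The bound on the second argument enters through the next lemma. Its last step is the local form of Krug's description of exterior powers in \cite[Theorem 1.1]{Kru2}.

\begin{lemma}\label{extend}
Let $\A'$ and $\B$ be words with $w(\B)\le1$, and let $\cN$ be an equivariant vector bundle on $X^n$. For every equivariant morphism $\nu^*\cN\to\sHom(\A'^\nn,\B^\nn)$, its descent to $Q^\circ$ extends to a morphism on $Q$,
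\[\tau\colon\Psi(\cN)\to\sHom(\A'^{[n]},\B^{[n]}).\]
\end{lemma}
\begin{proof}
Let $s$ and $a$ be local sections of $\Psi(\cN)$ and $\A'^{[n]}$. We must show that the rational section $\tau(s)(a)$ of $\B^{[n]}$ is regular. We may work on the principal bundle over the local model. By normality and Lemma \ref{codim}, and by symmetry in $x$ and $y$, we may restrict to an affine open set, with ring $O$, on which $x$ has a cyclic vector $\varepsilon$.

The characteristic polynomial is a smooth map on the regular matrices. Hence the splitting algebra
\[\widetilde O=O\otimes_{\C[z_1,\dots,z_n]^{\sym_n}}\C[z_1,\dots,z_n]\]
of the characteristic polynomial of $x$ is smooth. It is finite and flat over $O$, and it describes $\widetilde Q$ where $x$ has distinct eigenvalues. By normality, it describes $\widetilde Q$ over the whole open set.

Define surjective linear forms $\ev_i\colon\widetilde O^n\to\widetilde O$ by $\ev_i(x^b\varepsilon)=z_i^b$. Their kernels are stable under $x$, and under $y$, which is a polynomial in $x$. By stability, $\ev_i\circ v$ vanishes nowhere. These forms define an equivariant morphism $\operatorname{Spec}\widetilde O\to P^n$ over $X^n$ and trivialise the pull-backs of the $\pr_i^*\reg(1)$. The generic identification of $\reg_X^{[n]}$ with $C_{\reg_X}$ extends to the regular map $(\ev_1,\dots,\ev_n)$. So $a$ gives a regular section of the pull-back of $\A'^\nn$. Consequently $\tau(s)(a)$ is a regular $\sym_n$-invariant section of the pull-back of $\B^\nn$.

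Since $w(\B)\le1$, the bundle $\B^{[n]}$ is locally a sum of copies of one $\wedge^\ell\reg_X^{[n]}$. It therefore suffices to show that
\[\wedge^\ell(\ev_1,\dots,\ev_n)\colon\wedge^\ell O^n\to(\wedge^\ell\widetilde O^n)^{\sym_n}\]
is surjective, where $\sym_n$ also permutes the basis vectors $e_i$ on the right. An invariant is determined by its coefficient at $e_1\wedge\dots\wedge e_\ell$. This coefficient is alternating in $z_1,\dots,z_\ell$ and symmetric in the other variables. The Schur polynomials in $z_1,\dots,z_\ell$ whose diagrams fit into an $\ell\times(n-\ell)$ rectangle form a basis of $\C[z]^{\sym_\ell\times\sym_{n-\ell}}$ over $\C[z]^{\sym_n}$. So the coefficient is an $O$-linear combination of the alternants $\det(z_i^{b_j})_{i,j\le\ell}$ with $0\le b_1<\dots<b_\ell<n$. These are the coefficients of the images of $x^{b_1}\varepsilon\wedge\dots\wedge x^{b_\ell}\varepsilon$.
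\end{proof}

\subsection{Computation of the direct images}

\begin{theorem}\label{relative}
Let $\A$ and $\B$ be words with $w(\A)\le r$ and $w(\B)\le1$. The generic identification extends to an isomorphism in $\D^b(S^nX)$,
\begin{equation}\label{rel}
R\mu_*\sHom(\A^{[n]},\B^{[n]})\simeq\bigl[R\nu_*\sHom(\A^\nn,\B^\nn)\bigr]^{\sym_n}.
\end{equation}
\end{theorem}
\begin{proof}
Write $\A=(E_t,k_t)_t$ and $w_t=\min(k_t,\rk E_t)$, and let $\B^{[n]}=\wedge^\ell F^{[n]}$ with $\ell\ge0$.

\textit{Step 1: the right-hand side.} The bundle $\sHom(\A^\nn,\B^\nn)$ is a direct sum indexed by subsets $I\subset\{1,\dots,n\}$ of size $\ell$ and integers $0\le k_{t,i}\le w_t$ with $\sum_ik_{t,i}=k_t$. Let $b_i$ be $1$ for $i\in I$ and $0$ otherwise. The corresponding summand is
\[\bigotimes_{i=1}^n\pr_i^*\Bigl(\bigotimes_t\wedge^{k_{t,i}}E_t^\vee\otimes F^{\otimes b_i}\otimes\reg(d_i)\Bigr),\qquad d_i=b_i-\sum_tk_{t,i}\ge-r.\]
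By \eqref{proj}, it contributes to $R\nu_*$ only if each $d_i$ is non-negative or equals $-r$. For such a summand put $J=\{i\mid d_i=-r\}$. If $i\in J$, then $w(\A)=r$, $i\notin I$, and $k_{t,i}=w_t$ for all $t$. If $i\notin I\cup J$, then all $k_{t,i}$ vanish.

Call $j\ge0$ \textit{admissible} if $j=0$, or if $w(\A)=r$ and $jw_t\le k_t$ for all $t$. For admissible $j$ consider the words
\[\A_j=(E_t,jw_t)_t,\qquad\A_j'=(E_t,k_t-jw_t)_t.\]
We have $w(\A_j)\le r$, and the description above gives
\[R\nu_*(\A_j^\nn)^\vee\simeq\cT_j[-j(r-1)],\qquad\cT_j=\bigoplus_{|J|=j}\cT_J,\qquad\cT_J=\bigotimes_{i\in J}\pr_i^*\Bigl(\det V\otimes\bigotimes_t\wedge^{w_t}E_t\Bigr)^{\!\vee}.\]
We give $\cT_j$ the linearisation induced by this isomorphism. Let $\cN_{j,I}$ be the direct image under $\nu$ of the sum of those summands of $\sHom(\A_j'^\nn,\B^\nn)$ which have index set $I$ and all $d_i\ge0$. We obtain equivariant vector bundles on $X^n$,
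\[\cN_j=\bigoplus_I\cN_{j,I},\qquad\cU_j=\bigoplus_{I\cap J=\emptyset}\cT_J\otimes\cN_{j,I}\ \subset\ \cT_j\otimes\cN_j.\]
The comultiplications $\wedge^{k_t}\to\wedge^{jw_t}\otimes\wedge^{k_t-jw_t}$ induce a product
\begin{equation}\label{product}
(\A_j^\nn)^\vee\otimes\sHom(\A_j'^\nn,\B^\nn)\to\sHom(\A^\nn,\B^\nn).
\end{equation}
Together with $\nu^*\cN_j\to\sHom(\A_j'^\nn,\B^\nn)$, it gives
\[\beta_j\colon\cU_j[-j(r-1)]\to R\nu_*\bigl((\A_j^\nn)^\vee\otimes\nu^*\cN_j\bigr)\to R\nu_*\sHom(\A^\nn,\B^\nn).\]
The summands used for $\cT_J$ and for $\cN_{j,I}$ have their non-zero $k_{t,i}$ at indices in $J$ and in $I$, respectively. If $I\cap J=\emptyset$, then \eqref{product} maps their tensor product isomorphically onto the summand obtained by adding the $k_{t,i}$. Every contributing summand arises exactly once in this way. Hence $\beta=\bigoplus_j\beta_j$ is an isomorphism.

\textit{Step 2: the comparison morphism.} By Corollary \ref{vanishing}(2), the cohomology sheaves of $\Phi((\A_j^{[n]})^\vee)$ are locally free. Over $(X^n)^\circ$ this object is $\cT_j[-j(r-1)]$. So it has only one cohomology sheaf. As the complement of $(X^n)^\circ$ has codimension two, the generic identification extends to an equivariant isomorphism
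\[\Phi((\A_j^{[n]})^\vee)\simeq\cT_j[-j(r-1)].\]
Lemma \ref{extend} provides $\tau\colon\Psi(\cN_j)\to\sHom(\A_j'^{[n]},\B^{[n]})$. Using \eqref{PF}, then $\tau$, and then the analogue of \eqref{product} on $Q$, we get
\[\alpha_j\colon[\cU_j]^{\sym_n}[-j(r-1)]\to R\mu_*\bigl((\A_j^{[n]})^\vee\otimes\Psi(\cN_j)\bigr)\to R\mu_*\sHom(\A^{[n]},\B^{[n]}).\]
Over $(S^nX)^\circ$, the sum $\alpha=\bigoplus_j\alpha_j$ is by construction the isomorphism $[\beta]^{\sym_n}$.

\textit{Step 3: conclusion.} Let $\iota$ be the inclusion of $(S^nX)^\circ$, and let $\cF\to\cG$ be the map induced by $\alpha$ on the cohomology sheaves of some degree. The sheaf $\cF$ consists of the invariants of a vector bundle on $X^n$, so $\cF=\iota_*\iota^*\cF$. The sheaf $\cG$ is torsion-free by Corollary \ref{vanishing}(1), so it embeds in $\iota_*\iota^*\cG$. The composite
\[\cF\to\cG\hookrightarrow\iota_*\iota^*\cG\cong\iota_*\iota^*\cF=\cF\]
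is the identity, and hence $\cF\to\cG$ is bijective. Thus $\alpha$ is an isomorphism, and $[\beta]^{\sym_n}\circ\alpha^{-1}$ gives \eqref{rel}.
\end{proof}

\begin{remark}\label{natural}
The cohomology sheaves in \eqref{rel} are torsion-free. So the isomorphisms between them commute with all morphisms and products which are defined on both sides and agree under the generic identification.
\end{remark}

\subsection{From tautological bundles to tautological objects}

\begin{prop}\label{complexes}
Let $0\le k\le r$ and $E_1,\dots,E_k,F\in\D^b(X)$. Then \eqref{rel} also holds for $\A^{[n]}=E_1^{[n]}\otimes\dots\otimes E_k^{[n]}$ and $\A^\nn=C_{E_1}\otimes\dots\otimes C_{E_k}$, with $(\B^{[n]},\B^\nn)$ equal to $(F^{[n]},C_F)$ or $(\reg,\reg)$, and with $\sHom$ derived.
\end{prop}
\begin{proof}
First let all objects be vector bundles. By Step 1 above, both sides of \eqref{rel} are concentrated in a single degree $d$ which is independent of the bundles. We can take $d=r-1$ if $k=r$, and $d=0$ otherwise.

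In general, represent the objects by bounded complexes of vector bundles. Then the derived $\sHom$ on $Q$ is a bounded complex $\cG^\bullet$ whose terms satisfy $R^i\mu_*\cG^a=0$ for $i\ne d$. Truncating the columns of the push-forward of a Cartan--Eilenberg resolution gives $R\mu_*\cG^\bullet\simeq(R^d\mu_*\cG^\bullet)[-d]$, with $R^d\mu_*$ applied termwise. The same holds on $P^n$. By Theorem \ref{relative} and Remark \ref{natural}, the two resulting complexes are isomorphic.
\end{proof}

\subsection{Global Ext-groups}

\begin{theorem}\label{main}
Let $X$ be a smooth quasi-projective complex surface, $V$ a vector bundle of rank $r\ge1$ on $X$, $n\ge2$, and $L,M\in\Pic X$. Let $\A$ and $\B$ be words with $w(\A)\le r$ and $w(\B)\le1$, or let them be as in Proposition \ref{complexes}. Then
\begin{equation}\label{global}
\Ext_Q^*(\A^{[n]}\otimes\cD_L,\B^{[n]}\otimes\cD_M)\cong\Ext^*_{P^n}(\A^\nn\otimes L^{\boxtimes n},\B^\nn\otimes M^{\boxtimes n})^{\sym_n}.
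\end{equation}
In particular, formulas \eqref{objects} and \eqref{wedges} hold. In the notation of \eqref{objects}, we also have
\begin{align*}
\Ext_Q^*(E_1^{[n]}\otimes\dots\otimes E_k^{[n]}\otimes\cD_L,\cD_M)&\cong\Ext_P^*(E(k)\otimes L,M)\otimes S^{n-1}\Ext^*(L,M),\\
\Ext_Q^*(\cD_L,F^{[n]}\otimes\cD_M)&\cong\Ext^*(L,V\otimes F\otimes M)\otimes S^{n-1}\Ext^*(L,M).
\end{align*}
\end{theorem}
\begin{proof}
To get \eqref{global}, tensor \eqref{rel} with $(L^\vee\otimes M)^{(n)}$ and take cohomology. We evaluate its right-hand side by the K\"unneth formula and Danila's lemma \cite{Dan}: if a finite group permutes the summands of a direct sum transitively, the invariants are those of one summand under its stabiliser. Note that $\Ext_P^*(L,M)=\Ext^*(L,M)$.

In the case of \eqref{objects}, the summands are indexed by the positions $i_1,\dots,i_k$ of the $E_t$ and the position $i$ of $F$. If the $i_t$ are not all equal, some position other than $i$ carries a twist $\reg(-a)$ with $0<a<r$, and the summand contributes nothing. There remain the two orbits $i_1=\dots=i_k=i$ and $i_1=\dots=i_k\ne i$. Their stabilisers are $\sym_{n-1}$ and $\sym_{n-2}$, and they give the two summands of \eqref{objects}. The last two formulas of the theorem are obtained in the same way, from one orbit each.

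In the case of \eqref{wedges}, assign to each position the pair $(a,b)$ of exponents of $E$ and $F$ which it carries. By \eqref{proj}, only the types $(1,1)$, $(0,1)$, $(r,0)$ and $(0,0)$ contribute. An orbit is determined by the number $j$ of positions of type $(r,0)$, and the four types then occur $k-jr$, $\ell-k+jr$, $j$ and $n-\ell-j$ times. Exchanging two positions of type $(a,b)$ introduces the sign $(-1)^{a+b}$ in addition to the Koszul sign. So the types $(1,1)$ and $(0,0)$ give symmetric powers, and $(0,1)$ gives an exterior power. The factor belonging to $(r,0)$ is $\Ext^*(\wedge^rE\otimes\det V\otimes L,M)[1-r]$. Its shift introduces a further sign $(-1)^{r-1}$. Since $(-1)^r(-1)^{r-1}=-1$, we get an exterior power shifted by $-j(r-1)$.
\end{proof}

For $L=M=\reg_X$, the last formula of the theorem is the one in \cite[Conjecture 5.1]{Sta}.

\subsection{Optimality of the bounds}
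We use the following results of Stark \cite{Sta} for projective $X$. The scheme $\Quot(V,2)$ has rational singularities. The map $Z\mapsto(V\to\rho_*\reg_Z(1))$ is a resolution $P^{[2]}\to\Quot(V,2)$, and it pulls $\reg_X^{[2]}$ back to $\reg(1)^{[2]}$.

\begin{prop}\label{sharp}
Let $X$ be projective, $V$ arbitrary and $n\ge2$. Let $L=\reg_X$ and let $M$ be a sufficiently high power of an ample line bundle. The two sides of \eqref{global} are not isomorphic as graded vector spaces in either of the following cases:
\begin{enumerate}
\item $\A^{[n]}=\reg_Q$ and $\B^{[n]}=\reg_X^{[n]}\otimes\reg_X^{[n]}$, of widths $0$ and $2$;
\item $\A^{[n]}=(\wedge^n\reg_X^{[n]})^{\otimes(r+1)}$ and $\B^{[n]}=\reg_Q$, of widths $r+1$ and $0$.
\end{enumerate}
So, for $a,b\ge0$, formula \eqref{global} holds for all $L,M$ and all words with $w(\A)\le a$ and $w(\B)\le b$ if and only if $a\le r$ and $b\le1$.
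\end{prop}
\begin{proof}
The descent of an ample line bundle to $S^nX$ is ample. By Serre vanishing, it suffices to find a degree in which the cohomology sheaves of the two sides of \eqref{rel} have different Hilbert polynomials.

(1) As in Step 3 above, the torsion-free sheaf $\mu_*\B^{[n]}$ embeds in $[\nu_*\B^\nn]^{\sym_n}$. We show that the inclusion is strict at the cycle $n\cdot0$ of the local model. Let $s$ be the first basis vector of $V$, regarded as a section of $\reg(1)$. Suppose that the invariant section $\sum_i\pr_i^*s\otimes\pr_i^*s$ were regular on $Q$ near $\mu^{-1}(n\cdot0)$. Restrict it to the family of quotients $\C[z]/(\chi)$, with $\chi$ monic of degree $n$, where $x=z$, $y=0$ and $v=(1,0,\dots,0)$. If $\chi$ has distinct roots, its value is $\sum_ie_i\otimes e_i$, where the $e_i$ are the primitive idempotents. This element is killed by $z\otimes1-1\otimes z$ and is mapped to $1$ by multiplication. By continuity, $\C[z]/(z^n)$ would have a separability idempotent. This is impossible, as this algebra is not reduced.

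(2) The right-hand side of \eqref{rel} is concentrated in degree $n(r-1)$. We show that the left-hand side has cohomology in degree $n(r-1)+1$. Near a cycle $2x_1+x_3+\dots+x_n$ with distinct $x_i$, the scheme $Q$ is, \'etale locally over $S^nX$, the product $\Quot(V,2)\times P^{n-2}$. The bundle $R^{r-1}\rho_*\reg(-r-1)$ is non-zero. So by the K\"unneth formula it suffices to treat $n=2$.

Put $\mathcal L=(\det\reg(1)^{[2]})^{-r-1}$ on $P^{[2]}$. By Stark's results, we have to push $\mathcal L$ forward along $P^{[2]}\xrightarrow hS^2P\to S^2X$. The scheme $P^{[2]}$ is the $\sym_2$-quotient of the blow-up of $P^2$ along the diagonal. The exceptional divisor $D$ is a $\PP^r$-bundle, and $\mathcal L$ pulls back to $\reg(-r-1,-r-1)((r+1)D)$. The derived direct image of this bundle on $P^2$ has two cohomology sheaves: $\reg(-r-1,-r-1)$ in degree $0$, and the line bundle $\omega_P^{-1}(-2r-2)$ on the diagonal in degree $r$.

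The sheaves $R^ih_*\mathcal L$ are the $\sym_2$-invariants of these. The fibres of $h$ have dimension at most $r$, and $\mathcal L$ restricts to $\reg(-r-1)$ on the reduced fibres $\PP^r$. Hence $R^rh_*\mathcal L\ne0$, and it is the whole line bundle $\omega_P^{-1}(-2r-2)$. The derived direct image of $h_*\mathcal L$ on $S^2X$ is concentrated in degree $2r-2$. Therefore the cohomology sheaf in degree $2r-1$ is $R^{r-1}\rho_*(\omega_P^{-1}(-2r-2))$. It is non-zero, since this line bundle restricts to $\reg(-r-2)$ on the fibres of $\rho$.
\end{proof}

\section{Yoneda products and the tautological functor}

\begin{prop}\label{yoneda}
Consider the objects $F^{[n]}\otimes\cD_L$ with $F\in\D^b(X)$, and $\A^{[n]}\otimes\cD_L$ with $w(\A)\le1$. The isomorphisms \eqref{global} take the Yoneda products between these objects to the Yoneda products on $P^n$.
\end{prop}
\begin{proof}
For two words of width at most $1$, both sides of \eqref{rel} are concentrated in degree zero: either $r=1$, or only $j=0$ is admissible. So, after choosing locally free resolutions on $X$, all the extension groups are the hypercohomology of the complexes $\mu_*\sHom^\bullet$, respectively $[\nu_*\sHom^\bullet]^{\sym_n}$, on $S^nX$. On both sides the Yoneda product is the cup product followed by composition. By Remark \ref{natural}, the isomorphisms between these complexes respect composition.
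\end{proof}

\begin{cor}
Let $r\ge2$ and $n\ge2$. For $F\in\D^b(X)$ there is an isomorphism of graded algebras
\[\Ext_Q^*(F^{[n]},F^{[n]})\cong\Ext^*(F,F)\otimes\bigl(\Ho^*(\reg_X)^{\otimes(n-1)}\bigr)^{\sym_{n-1}}.\]
The functor $(\,\cdot\,)^{[n]}\colon\D^b(X)\to\D^b(Q)$ is faithful. It is fully faithful if and only if $\Ho^*(\reg_X)=\C$.
\end{cor}
\begin{proof}
For $r\ge2$ and $i\ne i'$, we have $\Ext^*_{P^n}(\pr_i^*E(1),\pr_{i'}^*F(1))=0$ by \eqref{proj}. Hence $\Ext^*_{P^n}(C_F,C_F)$ is a product of $n$ algebras permuted by $\sym_n$. The first claim follows from Proposition \ref{yoneda} by projecting to the first factor.

A class $\varphi\in\Ext^*(E,F)$ is represented by a chain map between suitable locally free resolutions. The chain maps which it induces on $Q$ and on $P^n$ agree under the generic identification. So the functor acts on morphisms by
\[\Ext^*(E,F)\to\Ext^*(E,F)\otimes S^{n-1}\Ho^*(\reg_X),\qquad\varphi\mapsto\varphi\otimes1.\]
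This map is injective. It is bijective for all $E$ and $F$ exactly if $\Ho^*(\reg_X)=\C$.
\end{proof}

On the Hilbert scheme, by contrast, the second summand of \eqref{krug} prevents the functor from ever being full \cite{Kru1}.

\begin{thebibliography}{Kru3}

\bibitem[Dan]{Dan} G.~Danila, \emph{Sur la cohomologie d'un fibr\'e tautologique sur le sch\'ema de Hilbert d'une surface}, J. Algebraic Geom. \textbf{10} (2001), 247--280.

\bibitem[Gin]{Gin} V.~Ginzburg, \emph{Isospectral commuting variety, the Harish-Chandra $\mathcal D$-module, and principal nilpotent pairs}, Duke Math. J. \textbf{161} (2012), 2023--2111; arXiv:1108.5367.

\bibitem[HL]{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28} (2015), 871--912.

\bibitem[Kru1]{Kru1} A.~Krug, \emph{Extension groups of tautological sheaves on Hilbert schemes}, J. Algebraic Geom. \textbf{23} (2014), 571--598; arXiv:1111.4263.

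\bibitem[Kru2]{Kru2} A.~Krug, \emph{Remarks on the derived McKay correspondence for Hilbert schemes of points and tautological bundles}, Math. Ann. \textbf{371} (2018), 461--486; arXiv:1612.04348.

\bibitem[Kru3]{Kru3} A.~Krug, \emph{Extension groups of tautological bundles on punctual Quot schemes of curves}, arXiv:2305.17124.

\bibitem[MN]{MN} A.~Marian and A.~Negu\c t, \emph{Derived categories of Quot schemes on smooth curves and tautological bundles}, arXiv:2411.08695.

\bibitem[OS]{OS} D.~Oprea and S.~Sinha, \emph{Euler characteristics of tautological bundles over Quot schemes of curves}, arXiv:2207.01675.

\bibitem[Sca]{Sca} L.~Scala, \emph{Cohomology of the Hilbert scheme of points on a surface with values in representations of tautological bundles}, Duke Math. J. \textbf{150} (2009), 211--267.

\bibitem[SY]{SY} J.~Sempliner and X.~Yang, \emph{On the normality of the commuting scheme}, arXiv:2609.27360.

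\bibitem[Sta]{Sta} S.~Stark, \emph{On the Quot scheme $\mathrm{Quot}^l_S(\mathcal E)$}, arXiv:2107.03991.

\bibitem[Tel]{Tel} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. \textbf{152} (2000), 1--43.

\end{thebibliography}

\end{document}
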